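\documentclass[aps,prd,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Covariant Komar superpotentials and the Gauss law in extended theories of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper derives a closed, manifestly covariant formula for the Komar superpotential of any diffeomorphism-invariant Lagrangian with $N$ derivatives of the metric and of arbitrary tensor fields. With a flat connection it reduces to a recent formula of Weldon, which already fails to be covariant at $N=3$. The formula is then used to decide when a local superpotential can obey a Gauss law for the mass, as Komar's does in general relativity. In four dimensions, let the Einstein term be supplemented by an arbitrary function of the Riemann tensor that is at least quadratic. A Gauss law holds to all orders in the derivative expansion if and only if that function is, up to topological terms, at least quadratic in the Ricci tensor. The Gauss law is impossible for Einstein gravity with any dynamical higher Lovelock term. At finite coupling it is also impossible for Einstein gravity with dynamical quadratic terms, including $f(R)$ gravity with $f''(0)\neq0$.
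\end{abstract}

\maketitle

\section{Introduction}

Noether's second theorem \cite{Noether} associates with a generally covariant Lagrangian, and with any vector field $\xi$, a current ${\cal J}_2^\alpha$ that is conserved whether or not the field equations hold. Such a current has a superpotential \cite{Wald90}: ${\cal J}_2^\alpha=\partial_\mu\Phi^{[\alpha\mu]}$. For ${\cal L}=\sqrt g\,R$ this is Komar's expression \cite{Komar}
\begin{equation}
\Phi^{[\alpha\mu]}=\sqrt g\,(\nabla^\mu\xi^\alpha-\nabla^\alpha\xi^\mu).\label{komar}
\end{equation}
Two properties make it useful. It is a tensor density, so its flux is independent of coordinates. For a Killing vector its divergence is $-2\sqrt g\,R^{\alpha\beta}\xi_\beta$, so in vacuum its flux is also independent of the surface. The second property is the Gauss law.

Weldon \cite{Weldon} has recently given an explicit superpotential for Lagrangians with $N$ derivatives of the metric. It is expressed through the coefficients of the expansion of the current in partial derivatives of $\xi$, and is put in covariant form for $N=2$. Coordinate formulas also follow from the homotopy operators of Refs.~\cite{Anderson,BB}.

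There are two covariant approaches for general $N$. The first treats the Riemann tensor and its derivatives as independent variables \cite{IW,Azeyanagi}, and Peng has carried it out explicitly for metric Lagrangians \cite{Peng}. Its basic tensor, the variational derivative with respect to the Riemann tensor, depends on how the Lagrangian is written. For example, it changes on adding the vanishing term $\nabla_\mu R\,(\nabla_\nu R^{\mu\nu}-\frac12\nabla^\mu R)$. The second approach selects a canonical superpotential by repeated covariant integration by parts \cite{FFP,FFR}. This is a recursion, which has been solved at low order \cite{BFF}. Covariant homotopy operators are known to exist \cite{Anderson}, and Saunders has conjectured an explicit one \cite{Saunders}.

None of these constructions provides a Gauss law. Kastor \cite{Kastor} obtained one for Lovelock gravity and left more general theories as an open question. When several Lovelock terms are present, his integrand contains potentials that must be found separately for each solution. The same is true of the later generalizations \cite{LP,Ortin}. Cerdeira and Ort\'in \cite{CO} showed that a universal expression exists if some transformation of the fields rescales the action. Otherwise a local expression is not generally expected, and auxiliary potentials are introduced \cite{CO,BO}. No proof that they are necessary appears to have been given.

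The two tasks of this paper are to obtain the canonical covariant superpotential in closed form for every $N$, and to determine when a local superpotential with a Gauss law exists.

\paragraph*{Outline and summary:}
Section II applies diffeomorphism invariance to the action weighted by a test function. Section III states the formula for the superpotential, Eq.~(\ref{main}), shows in what sense it is unique, and recovers the results of Ref.~\cite{Weldon}. The formula is proven in Appendix A.

Section IV treats vacuum theories that begin with the Einstein term. For any $N$ and any dimension $D\ge4$, Eq.~(\ref{crit}) is necessary and sufficient for a local Gauss law at the first nontrivial order in derivatives. For $D=4$ and arbitrary dependence on the Riemann tensor the question is settled to all orders: a local Gauss law exists if and only if
\begin{equation}
L=R+(\text{Euler and Pontryagin terms})+(\text{terms at least quadratic in }R_{\alpha\beta}).\label{class}
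\end{equation}
In all of these theories every Ricci-flat metric is a solution. Necessity is proven in Appendix B. Lovelock, quadratic and $f(R)$ gravity are treated as examples. Section V discusses the scope of the results.

\paragraph*{Notation:}
The signature is $(-+\dots+)$, $g=-\det g_{\mu\nu}$, ${\cal L}=\sqrt g\,L$, $16\pi G=1$, and $R^\alpha{}_{\beta\mu\nu}=\partial_\mu\Gamma^\alpha_{\nu\beta}-\dots$. Braces and square brackets denote symmetrization and antisymmetrization with unit weight, and $\nabla_{\mu_1..\mu_s}=\nabla_{\mu_1}\cdots\nabla_{\mu_s}$.

\section{Diffeomorphism invariance and the weighted action}

Let $\psi^A$ denote the metric together with any tensor matter fields. The Lagrangian is a scalar density containing at most $N$ derivatives of $\psi^A$. It may be a gravitational Lagrangian, a matter Lagrangian, or their sum. The connection $\nabla$ is that of Levi-Civita. However, the derivation of (\ref{main}) uses only the absence of torsion, so the flat connection of a coordinate system may be substituted.

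(a) The Lie derivative of a tensor has the form
\begin{equation}
\pounds_\xi\psi^A=\xi^\lambda\nabla_\lambda\psi^A+Z^{A\rho}{}_\lambda\nabla_\rho\xi^\lambda ,\label{lie}
\end{equation}
with $Z^{A\rho}{}_\lambda$ linear in $\psi$. It vanishes for a scalar and equals $\delta^\rho_\alpha g_{\lambda\beta}+\delta^\rho_\beta g_{\alpha\lambda}$ for $g_{\alpha\beta}$.

(b) The variation of the Lagrangian has a unique expansion
\begin{equation}
\delta{\cal L}=\sum_{r=0}^N{\cal P}_A^{\mu_1..\mu_r}\nabla_{\mu_1..\mu_r}\delta\psi^A
\end{equation}
with totally symmetric coefficients. For a fixed function $f$ define
\begin{equation}
{\cal E}_A[f]=\frac{\delta}{\delta\psi^A}\int f{\cal L}
=\sum_{s=0}^N(-1)^s{\cal E}_A^{\mu_1..\mu_s}\nabla_{\mu_1..\mu_s}f .\label{Ef}
\end{equation}
Integration by parts and the Leibniz rule give
\begin{equation}
{\cal E}_A^{\mu_1..\mu_s}=\sum_{r=s}^N(-1)^{r-s}\binom rs\nabla_{\mu_{s+1}..\mu_r}{\cal P}_A^{\mu_1..\mu_r}.
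\end{equation}
No commutators arise, because all derivatives are contracted with symmetric indices. These coefficients are the covariant version of the higher Euler operators \cite{Anderson}, and ${\cal E}_A[1]$ is the Euler-Lagrange expression. The combination needed below is
\begin{equation}
{\cal H}^\rho_\lambda[f]=Z^{A\rho}{}_\lambda\,{\cal E}_A[f],\qquad
{\cal H}_\lambda^{\rho|\mu_1..\mu_s}=Z^{A\rho}{}_\lambda\,{\cal E}_A^{\mu_1..\mu_s}.\label{H}
\end{equation}

(c) Diffeomorphism invariance means $\pounds_\xi{\cal L}=\partial_\lambda(\xi^\lambda{\cal L})$. Multiply by $f$ and integrate, with $\xi$ of compact support. Equations (\ref{lie}) and (\ref{Ef}) then give
\begin{equation}
\nabla_\rho{\cal H}^\rho_\lambda[f]-{\cal E}_A[f]\nabla_\lambda\psi^A={\cal L}\,\partial_\lambda f .\label{noether}
\end{equation}
For $f=1$ this is the generalized Bianchi identity.

(d) By (\ref{Ef}), $\delta{\cal L}={\cal E}_A[1]\delta\psi^A+\partial_\alpha\Theta^\alpha$, where
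\begin{equation}
\Theta^\alpha(\delta\psi)=\sum_{s=1}^N\nabla_{\mu_2..\mu_s}\big({\cal E}_A^{\alpha\mu_2..\mu_s}\delta\psi^A\big).\label{Theta}
\end{equation}
The identically conserved current is
\begin{equation}
{\cal J}_2^\alpha=\Theta^\alpha(\pounds_\xi\psi)-\xi^\alpha{\cal L}+{\cal H}^\alpha_\lambda[1]\,\xi^\lambda .\label{J2}
\end{equation}

(e) When (\ref{Theta}) is expanded, the coefficient of $\nabla_{\nu_1..\nu_k}\delta\psi^A$ is symmetric in $\alpha\nu_1..\nu_k$. A current with this symmetry is determined by its divergence, since the highest coefficient of a divergence-free current has no totally symmetric part. The current of Ref.~\cite{Weldon} has the same symmetry with partial derivatives. It is therefore (\ref{J2}) with $\nabla$ replaced by $\partial$.

\section{The covariant superpotential for any $N$}

\subsection{Formula for the superpotential}

The formula contains tensors that are the same for every Lagrangian. For a vector $v$ define the matrices
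\begin{equation}
({\sf R}_r)^\alpha{}_\beta=\frac1{r!}\,v^{\sigma_1}\cdots v^{\sigma_r}v^\mu v^\nu\,\nabla_{\sigma_1..\sigma_r}R^\alpha{}_{\mu\beta\nu}.
\end{equation}
With $G(t,t')=\min(t,t')-tt'$ define the rational numbers
\begin{equation}
c(k;r_1..r_n)=\int_0^1\!dt_0\cdots\!\int_0^1\!dt_n\;t_0^k\,(1-t_n)\prod_{i=1}^nG(t_{i-1},t_i)\,t_i^{r_i}.
\end{equation}
The tensors $T^\alpha_{(k)\rho\,\sigma_1..\sigma_j}$, symmetric in the $\sigma$'s, are given by
\begin{equation}
\sum_{j\ge0}T^\alpha_{(k)\rho\,\sigma_1..\sigma_j}v^{\sigma_1}\cdots v^{\sigma_j}
=\sum_{n\ge0}\ \sum_{r_1..r_n\ge0}c(k;r_1..r_n)\,({\sf R}_{r_1}\cdots{\sf R}_{r_n})^\alpha{}_\rho .\label{T}
\end{equation}
Each is a finite sum, because ${\sf R}_r$ has degree $r+2$ in $v$.

\paragraph*{Result 1:}
For every Lagrangian of Sec.~II, all fields and all $\xi$, the equation $\partial_\mu\Phi^{[\alpha\mu]}={\cal J}_2^\alpha$ is solved by $\Phi^{[\alpha\mu]}=X^{\alpha\mu}-X^{\mu\alpha}$, where
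\begin{equation}
X^{\alpha\mu}=\sum_{j+k\le N-1}(-1)^{j+1}\frac{(j+k+1)!}{k!}\,
\nabla_{\nu_1..\nu_k}\Big(T^\alpha_{(k)\rho\,\sigma_1..\sigma_j}\,
{\cal H}_\lambda^{\rho|\mu\nu_1..\nu_k\sigma_1..\sigma_j}\,\xi^\lambda\Big).\label{main}
\end{equation}
Appendix A contains the proof. Every factor is a tensor or a tensor density. The Lagrangian enters only through $\delta{\cal L}$, so the result does not depend on the ordering of its derivatives or on the use of Bianchi identities.

The first few numbers are $c(k)=1/[(k+1)(k+2)]$, $c(0;0)=1/24$, $c(1;0)=7/360$ and $c(0;1)=1/60$. For $N\le4$ the complete formula is therefore
\begin{eqnarray}
X^{\alpha\mu}&=&-\sum_{k=0}^{N-1}\frac1{k+2}\nabla_{\nu_1..\nu_k}\big({\cal H}_\lambda^{\alpha|\mu\nu_1..\nu_k}\xi^\lambda\big)
-\frac14R^\alpha{}_{\sigma\rho\tau}{\cal H}_\lambda^{\rho|\mu\sigma\tau}\xi^\lambda\nonumber\\
&&-\frac7{15}\nabla_\nu\big(R^\alpha{}_{\sigma\rho\tau}{\cal H}_\lambda^{\rho|\mu\nu\sigma\tau}\xi^\lambda\big)
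+\frac25(\nabla_\nu R^\alpha{}_{\sigma\rho\tau}){\cal H}_\lambda^{\rho|\mu\nu\sigma\tau}\xi^\lambda .\label{N4}
\end{eqnarray}

\subsection{Uniqueness and the coordinate formula}

\subsubsection{Uniqueness}
The Leibniz rule puts (\ref{main}) in the form
\begin{equation}
X^{\alpha\mu}=\sum_kY_\lambda^{\alpha|\mu\nu_1..\nu_k}\nabla_{\nu_1..\nu_k}\xi^\lambda,\qquad
Y\ \text{symmetric in }\mu\nu_1..\nu_k .\label{normal}
\end{equation}
Conditions of this kind define the canonical superpotentials of Refs.~\cite{FFP,FFR}. A current has at most one superpotential of this form.

To prove this, take the difference of two and let $k$ be its highest order. Set $y^\alpha(q)=Y_\lambda^{\alpha|\mu\nu_1..\nu_k}q_\mu q_{\nu_1}\cdots q_{\nu_k}$ for fixed $\lambda$. The order $k$ coefficient of the superpotential, contracted with $k$ factors of $q$, is proportional to
\begin{equation}
S^{\alpha\mu}=\frac{\partial y^\alpha}{\partial q_\mu}-\frac{\partial y^\mu}{\partial q_\alpha}.
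\end{equation}
This is a closed two-form in $q$ space. The difference has zero divergence, so $q_\mu S^{\alpha\mu}=0$. By Cartan's formula the Lie derivative of $S$ along $q_\mu\partial/\partial q_\mu$ vanishes. That derivative is $(k+2)S$, and hence $S=0$.

\subsubsection{The flat connection}
Weldon's superpotential has the form (\ref{normal}) with partial derivatives. By uniqueness it equals (\ref{main}) for the flat connection, where only $j=0$ survives:
\begin{equation}
\Phi^{[\alpha\mu]}_{\rm flat}=-\sum_{k=0}^{N-1}\frac2{k+2}\,\partial_{\nu_1}\cdots\partial_{\nu_k}\big({\cal H}_\lambda^{[\alpha|\mu]\nu_1..\nu_k}\xi^\lambda\big).\label{flat}
\end{equation}
Here ${\cal H}$ is also computed with partial derivatives.

For $N=3$ this is not a tensor density. Expand the covariant $\Theta^\alpha$ in partial derivatives. The only failure of total symmetry is in the coefficient of $\partial_\mu\delta\psi^A$, whose antisymmetric part is $\Gamma^{[\alpha}_{\rho\sigma}{\cal P}_A^{\mu]\rho\sigma}$. By Sec.~II(e),
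\begin{equation}
\Theta^\alpha-\Theta^\alpha_{\rm flat}=\partial_\mu\big(\Gamma^{[\alpha}_{\rho\sigma}{\cal P}_A^{\mu]\rho\sigma}\delta\psi^A\big).
\end{equation}
Take a metric Lagrangian with ${\cal P}_A^{\mu\rho\sigma}\neq0$, and a point at which $\xi$ and $\partial\xi$ vanish. There $\pounds_\xi g=0$ while $\partial\pounds_\xi g$ is arbitrary. The right side vanishes in normal coordinates but not in general coordinates. Thus the flat current is not a vector density, and its superpotential cannot be a tensor density. The same phenomenon is known for Poincar\'e-Cartan forms of order three and higher \cite{HK}.

\subsection{Examples}

\subsubsection{No derivatives of the Riemann tensor}
Let $\sqrt g\,M^{\alpha\mu\nu\beta}=\partial{\cal L}/\partial R_{\alpha\mu\nu\beta}$. Up to terms with no derivative of $f$, the metric component of (\ref{Ef}) is $2\sqrt g\,\nabla_\mu\nabla_\nu(fM^{\alpha\{\mu\nu\}\beta})$. By the cyclic identity, the part of $M^{\alpha\{\mu\nu\}\beta}$ antisymmetric in $\alpha\mu$ is $\frac34M^{\alpha\mu\nu\beta}$. Hence
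\begin{equation}
{\cal H}_\lambda^{[\alpha|\mu]}\xi^\lambda=-6\sqrt g\,(\nabla_\nu M^{\alpha\mu\nu\beta})\xi_\beta,\qquad
{\cal H}_\lambda^{[\alpha|\mu]\nu}\xi^\lambda=3\sqrt g\,M^{\alpha\mu\nu\beta}\xi_\beta ,
\end{equation}
and (\ref{N4}) gives the result of Refs.~\cite{Ortin,Weldon},
\begin{equation}
\Phi^{[\alpha\mu]}=4\sqrt g\,(\nabla_\nu M^{\alpha\mu\nu\beta})\xi_\beta-2\sqrt g\,M^{\alpha\mu\nu\beta}\nabla_\nu\xi_\beta .
\end{equation}

\subsubsection{A vector field}
Matter fields with indices contribute through $Z^{A\rho}{}_\lambda$ even when the metric is not differentiated. For ${\cal L}=-\frac14\sqrt g\,F_{\mu\nu}F^{\mu\nu}$ one has ${\cal H}_\lambda^{\rho|\mu}=\sqrt g\,F^{\rho\mu}A_\lambda$. This gives the familiar $\Phi^{[\alpha\mu]}=-\sqrt g\,F^{\alpha\mu}A_\lambda\xi^\lambda$.

\section{The Gauss law for Killing vectors}

In this section the only field is the metric, $D\ge4$, and $\xi$ is a timelike Killing vector. The Lagrangian is $R$ plus a smooth invariant function of the curvature and finitely many of its derivatives, at least quadratic near flat space. The field equations are $E^{\alpha\beta}=0$, where $\sqrt g\,E^{\alpha\beta}=\delta{\cal L}/\delta g_{\alpha\beta}$.

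The \emph{weight} of a term is its number of derivatives: two for each curvature tensor and one for each $\nabla$. Taylor expansion about flat space gives ${\cal L}=\sum_w{\cal L}_w$, with ${\cal L}_2=\sqrt g\,R$.

\subsection{Definition of a local Gauss law}

Second derivatives of a Killing vector reduce to curvature terms. The most general local covariant superpotential linear in $\xi$ is therefore
\begin{equation}
K^{[\alpha\mu]}=\sqrt g\,\big(A^{\alpha\mu\beta}\xi_\beta+B^{\alpha\mu\beta\gamma}\nabla_\beta\xi_\gamma\big),\label{K}
\end{equation}
where $A$ and $B$ are built from the metric, the volume form, the curvature and its derivatives. It is not assumed that $K$ comes from a Noether current.

The weight one part of $K$ is a multiple of (\ref{komar}), apart from the dual of (\ref{komar}) in $D=4$, which is identically conserved and will be dropped. With the usual falloff only this part contributes at spatial infinity. If $K$ is to measure the mass the multiple must be nonzero, and it will be normalized to one.

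The theory has a \emph{local Gauss law} if some such $K$ satisfies
\begin{equation}
\partial_\mu K^{[\alpha\mu]}=\sum_r\Lambda^{\alpha\rho\sigma\nu_1..\nu_r}\nabla_{\nu_1..\nu_r}E_{\rho\sigma}\label{gauss}
\end{equation}
for every stationary metric, with coefficients $\Lambda$ of the same type as $K$. This is the usual algebraic meaning of vanishing on shell \cite{BB}.

The law is \emph{exact} if the sum is finite and $K$ and $\Lambda$ are smooth functions, near zero curvature, of finitely many derivatives. It is \emph{formal} if $K$ and $\Lambda$ are series and (\ref{gauss}) holds weight by weight, as is appropriate for an effective theory. The Taylor expansion of an exact law is a formal law.

Existence of a formal law is unaffected by adding a divergence to ${\cal L}$. It is also unaffected by a covariant substitution $g=g'+(\text{terms of positive weight})$. Indeed, a Killing vector of $g'$ is one of $g$, and $K$ keeps the form (\ref{K}) and its weight one part. The old and new field equations differ by an operator $1+(\text{positive weight})$, which is invertible as a series.

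\subsection{The condition for any $N$}

For a Killing vector Result 1 reads $\partial_\mu\Phi^{[\alpha\mu]}=2\sqrt g\,E^{\alpha\beta}\xi_\beta-\xi^\alpha{\cal L}$. Following Ref.~\cite{CO}, combine this with the rescaling $\delta g_{\alpha\beta}=g_{\alpha\beta}$. Let $\vartheta^\mu$ be (\ref{Theta}) for that variation. Then
\begin{equation}
\sum_w\frac{D-w}2\,{\cal L}_w=\sqrt g\,E^\gamma{}_\gamma+\partial_\mu\vartheta^\mu .
\end{equation}
Because $\vartheta^\mu$ is covariant, $\pounds_\xi\vartheta^\mu=0$, and so $\partial_\mu(\xi^\alpha\vartheta^\mu-\xi^\mu\vartheta^\alpha)=\xi^\alpha\partial_\mu\vartheta^\mu$. Consequently
\begin{equation}
\widehat\Phi^{[\alpha\mu]}=\Phi^{[\alpha\mu]}+\frac2{D-2}(\xi^\alpha\vartheta^\mu-\xi^\mu\vartheta^\alpha)
\end{equation}
satisfies
\begin{equation}
\partial_\mu\widehat\Phi^{[\alpha\mu]}=2\sqrt g\,\Big(E^{\alpha\beta}-\frac{g^{\alpha\beta}E^\gamma{}_\gamma}{D-2}\Big)\xi_\beta-\xi^\alpha{\cal D},
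\qquad{\cal D}=\sum_w\frac{w-2}{D-2}\,{\cal L}_w .\label{hat}
\end{equation}
The weight one part of $\widehat\Phi$ is (\ref{komar}). A Gauss law is thus equivalent to an identity
\begin{equation}
\partial_\mu\Omega^{[\alpha\mu]}=\xi^\alpha{\cal D}+\sum_r\Lambda'^{\,\alpha\rho\sigma\nu_1..\nu_r}\nabla_{\nu_1..\nu_r}E_{\rho\sigma},\label{master}
\end{equation}
in which $\Omega=K-\widehat\Phi$ has no terms of weight less than two.

At weight two, (\ref{master}) says that the weight zero part of $\Lambda'^{\,\alpha\rho\sigma}$ annihilates the Einstein tensor. The Einstein tensor of a stationary metric can take any value at a point, so that part vanishes. Every term in the sum in (\ref{master}) therefore has higher weight than the term of $E_{\rho\sigma}$ from which it comes.

\paragraph*{Result 2:}
Suppose that
\begin{equation}
L=R+Q+U+(\text{weight}>w),\label{form}
\end{equation}
where $U$ has weight $w>2$ and $Q$ is at least quadratic in the Ricci tensor and its derivatives. Then (\ref{gauss}) can be satisfied through weight $w$ if and only if
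\begin{equation}
\sqrt g\,U\xi^\alpha=\partial_\mu\omega^{[\alpha\mu]}+(\text{Ricci terms})\label{crit}
\end{equation}
for some $\omega$ of the form (\ref{K}) and of weight $w-1$. A Ricci term is one with a factor of the Ricci tensor or one of its derivatives. When (\ref{crit}) holds one may take $K=\widehat\Phi+\frac{w-2}{D-2}\,\omega$.

\paragraph*{Proof:}
All terms of $E_{\rho\sigma}$ with weight less than $w$ are Ricci terms. The weight $w$ part of (\ref{master}) is therefore (\ref{crit}), with $\omega$ proportional to the weight $w-1$ part of $\Omega$.

Conversely, assume (\ref{crit}) and take the stated $K$. Through weight $w$, its divergence consists of the field equation term in (\ref{hat}) and Ricci terms of weight greater than two. The relation $E_{\rho\sigma}=-G_{\rho\sigma}+\dots$ can be iterated to express $R_{\rho\sigma}$ through $E_{\rho\sigma}$ and its derivatives, with an error of weight at least $w$. Inserting this in those Ricci terms leaves an error of weight greater than $w$.

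\subsection{Arbitrary dependence on the Riemann tensor in four dimensions}

\paragraph*{Result 3:}
Let $D=4$ and let $L-R$ be any real, smooth, invariant function of the Riemann tensor that is at least quadratic near zero curvature. A formal local Gauss law exists if and only if the Taylor series of $L$ has the form (\ref{class}).

For sufficiency, note that if (\ref{class}) holds then $E_{\rho\sigma}=-G_{\rho\sigma}$ plus Ricci terms of higher weight. Iteration expresses $R_{\rho\sigma}$ through $E_{\rho\sigma}$ to all orders, and (\ref{komar}) itself satisfies (\ref{gauss}). Appendix B shows that in every other case (\ref{crit}) fails at a definite weight. For example, the Gauss law is destroyed by adding to $R$ any nonzero homogeneous polynomial in the Weyl tensor of degree three or more.

Appendix B.3 also applies to derivatives of the curvature. It shows that (\ref{crit}) fails in $D=4$ whenever $U$ has four curvature factors, any number of derivatives, and a nonzero four-graviton contact amplitude.

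\subsection{Examples}

\subsubsection{Lovelock gravity}
Let $L=R+\sum_{k\ge2}a_kL_{(k)}$, where $L_{(k)}$ is the Lovelock scalar of degree $k$. Only terms with $2k<D$ affect the field equations. Suppose one is present, and let $k$ be the smallest such degree. Then $U=a_kL_{(k)}$.

Let $\Sigma$ be a smooth hypersurface of degree $d=k+2$ in $\mathbb{CP}^{k+1}$. It is a compact K\"ahler manifold of real dimension $2k$ with vanishing first Chern class, so it has a Ricci-flat metric by Yau's theorem \cite{Yau}. Its Euler number is
\begin{equation}
\chi(\Sigma)=d+\frac{(1-d)^d-1}{d},
\end{equation}
which is nonzero for $d\ge4$ because $(d-1)^d>d^2+1$.

Evaluate (\ref{crit}) on the product of the time axis, $\Sigma$, and a flat torus of dimension $D-1-2k$, with $\xi=\partial_t$. Integrate the time component over a slice. The right side gives zero. By the Chern-Gauss-Bonnet theorem the left side is a nonzero multiple of $a_k\chi(\Sigma)$.

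Hence there is no local Gauss law, formal or exact, and the potentials of Ref.~\cite{Kastor} cannot be replaced by local expressions. The case $k=2$ also excludes every theory in $D\ge5$, for any $N$, in which $R_{\rho\sigma\tau\omega}R^{\rho\sigma\tau\omega}$ has a nonzero coefficient.

\subsubsection{Quadratic gravity and $f(R)$ gravity}
In $D=4$ these theories have the form (\ref{class}), so they have a formal law. Their massive modes prevent it from being exact.

Take any Lagrangian of Result 3. Up to topological terms its quadratic part is
\begin{equation}
L_4=aR^2+b\big(R_{\mu\nu}R^{\mu\nu}-\tfrac13R^2\big).
\end{equation}
Suppose there is an exact law. At each order in $h_{\mu\nu}=g_{\mu\nu}-\eta_{\mu\nu}$, (\ref{master}) is then a polynomial identity with finitely many terms. With $\xi=\partial_t$ and commuting parameters obeying $\epsilon_1^2=\epsilon_2^2=0$, insert
\begin{equation}
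h_{\mu\nu}=e_{\mu\nu}\big(\epsilon_1e^{pz}+\epsilon_2e^{-pz}\big),
\end{equation}
where each term solves the linearized field equations and $p$ may be imaginary.

The coefficient of $\epsilon_1\epsilon_2$ in any local expression is a constant, so in $\partial_\mu\Omega^{[0\mu]}$ it is zero. Also $E_{\rho\sigma}$ is $\epsilon_1\epsilon_2$ times a constant. The sum in (\ref{master}) then vanishes, because $\Lambda'^{\,\alpha\rho\sigma}$ has no weight zero part. The coefficient of $\epsilon_1\epsilon_2$ in ${\cal D}$, which is its coefficient in $L_4$, must therefore vanish.

If $a\ne0$, a solution is $e_{\mu\nu}=\eta_{\mu\nu}$ with $p^2=1/(6a)$, and the coefficient is $18ap^4\ne0$. If $b\neq0$, a solution is $e_{\mu\nu}={\rm diag}(0,1,-1,0)$ with $p^2=-1/b$, and the coefficient is $bp^4\neq0$. An exact local Gauss law thus requires $a=b=0$. In particular there is none for $f(R)=R+aR^2+\dots$ with $a\ne0$.

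\section{Discussion}

The covariance of Komar's superpotential extends to every Lagrangian, by Eq.~(\ref{main}). The Gauss law generally does not. In the theories excluded in Sec.~IV, no local covariant change of the surface integrand can absorb the volume term $\xi^\alpha{\cal D}$ in (\ref{hat}). The volume integrals or auxiliary potentials used in Refs.~\cite{Kastor,LP,Ortin,CO} are then unavoidable. This does not rule out first integrals for special families, such as spherically symmetric solutions.

Section IV assumes an Einstein term, no cosmological constant and no matter. It also assumes that $K$ is linear in $\xi$ and regular at zero curvature. Homogeneous Lagrangians without an Einstein term, such as pure Lovelock gravity, can have local Gauss laws \cite{Kastor,CO}.

Two cases remain open. First, for theories of the form (\ref{class}) with $a=b=0$, such as $R+R^{\alpha\mu\beta\nu}R_{\alpha\beta}R_{\mu\nu}$, it has not been decided whether the formal law can be made exact. Second, for $N>2$ the solutions of (\ref{crit}) have not been classified. They include the four-forms $I_0\,dI_1\wedge\dots\wedge dI_4$ made of curvature scalars, which vanish on every stationary metric.

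\appendix

\section{Proof of the superpotential formula}

The proof pairs the current with a test one-form and integrates that form along geodesics. This is the radial homotopy of the Poincar\'e lemma, familiar as the Fock-Schwinger gauge. Jacobi fields enter much as they do in Dixon's theory of extended bodies \cite{Dixon}.

\subsection{The current paired with a one-form}
Let $\eta_\alpha$ have compact support. For $x=\exp_yv$ near $y$, let $\gamma(t)=\exp_y(tv)$ and
\begin{equation}
f_y(x)=\int_0^1\eta_\mu\dot\gamma^\mu\,dt .
\end{equation}
The Taylor series of $f_y$ in $v$ is $\sum_{s\ge1}\frac1{s!}v^{\mu_1}\cdots v^{\mu_s}\nabla_{\mu_1..\mu_{s-1}}\eta_{\mu_s}$. Hence at $x=y$
\begin{equation}
f_y=0,\qquad\nabla_{\{\mu_1..\mu_s\}}f_y=\nabla_{\{\mu_1..\mu_{s-1}}\eta_{\mu_s\}} .
\end{equation}
Integrating (\ref{Theta}) by parts and comparing with (\ref{Ef}) gives
\begin{equation}
\int\Theta^\alpha\eta_\alpha=-\int d^Dy\;\delta\psi^A(y)\,{\cal E}_A[f_y](y).\label{A1}
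\end{equation}
Here ${\cal E}_A$ acts on the variable $x$, which is then set equal to $y$.

Put $\delta\psi=\pounds_\xi\psi$, use (\ref{lie}), and move the derivative off $\xi$. It acts on both occurrences of $y$ in ${\cal H}^\rho_\lambda[f_y](y)$. Its action on the point of evaluation is given by (\ref{noether}), in which $\partial_\lambda f_y=\eta_\lambda$ at $x=y$. Therefore
\begin{equation}
\int\Theta^\alpha(\pounds_\xi\psi)\,\eta_\alpha=\int d^Dy\;\xi^\lambda\Big({\cal L}\,\eta_\lambda+{\cal H}^\rho_\lambda\Big[\frac{\partial f_y}{\partial y^\rho}\Big](y)\Big).\label{A2}
\end{equation}

\subsection{Displacement of the geodesic}
Moving $y$ in the direction $\rho$ at fixed $x$ displaces the geodesic by the Jacobi field $J^\alpha{}_\rho(t)$ with $J^\alpha{}_\rho(0)=\delta^\alpha_\rho$ and $J^\alpha{}_\rho(1)=0$. The first variation of the line integral is
\begin{equation}
\frac{\partial f_y}{\partial y^\rho}=-\eta_\rho(y)+u_\rho,\qquad
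u_\rho(x,y)=\int_0^1F_{\alpha\mu}\,J^\alpha{}_\rho\,\dot\gamma^\mu\,dt ,\label{A3}
\end{equation}
where $F_{\alpha\mu}=\partial_\alpha\eta_\mu-\partial_\mu\eta_\alpha$. Equations (\ref{J2}), (\ref{A2}) and (\ref{A3}) give
\begin{equation}
\int{\cal J}_2^\alpha\eta_\alpha=\int d^Dy\;\xi^\lambda\,{\cal H}^\rho_\lambda[u_\rho](y).\label{A4}
\end{equation}
The right side makes sense for any two-form $F$ of compact support, closed or not. Define $\Phi$ by
\begin{equation}
\frac12\int\Phi^{[\alpha\mu]}F_{\alpha\mu}=\int d^Dy\;\xi^\lambda\,{\cal H}^\rho_\lambda[u_\rho](y).\label{A5}
\end{equation}
For $F=d\eta$ the left side is $\int\eta_\alpha\partial_\mu\Phi^{[\alpha\mu]}$. Since $\eta$ is arbitrary, (\ref{A4}) gives $\partial_\mu\Phi^{[\alpha\mu]}={\cal J}_2^\alpha$.

\subsection{Evaluation}
Use a frame that is parallel along $\gamma$, so that $\dot\gamma=v$. As a Taylor series in $v$, the Jacobi equation is $\ddot J=-\sum_rt^r{\sf R}_rJ$. With the boundary conditions above it is equivalent to
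\begin{equation}
J(t)=(1-t)\,{\bf 1}+\int_0^1dt'\,G(t,t')\sum_rt'^{\,r}\,{\sf R}_r\,J(t').
\end{equation}
Iteration shows that $\int_0^1t^kJ(t)\,dt$ is the right side of (\ref{T}).

In the same frame $F_{\alpha\mu}(\gamma(t))=\sum_k\frac{t^k}{k!}v^{\nu_1}\cdots v^{\nu_k}\nabla_{\nu_1..\nu_k}F_{\alpha\mu}$. The Taylor series of $u_\rho$ is therefore
\begin{equation}
u_\rho=\sum_{j,k}\frac1{k!}\,v^\mu v^{\nu_1}\cdots v^{\nu_k}v^{\sigma_1}\cdots v^{\sigma_j}\;
T^\alpha_{(k)\rho\,\sigma_1..\sigma_j}\nabla_{\nu_1..\nu_k}F_{\alpha\mu}.
\end{equation}
Only degrees $s=j+k+1\le N$ are needed, so there is no question of convergence.

The symmetrized derivative of order $s$ at $x=y$ is $s!$ times the symmetrized coefficient of degree $s$. By (\ref{Ef}) and (\ref{H}), the right side of (\ref{A5}) equals
\begin{equation}
\sum_{j+k\le N-1}(-1)^{j+k+1}\frac{(j+k+1)!}{k!}\int\xi^\lambda\,{\cal H}_\lambda^{\rho|\mu\nu_1..\nu_k\sigma_1..\sigma_j}\,
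T^\alpha_{(k)\rho\,\sigma_1..\sigma_j}\nabla_{\nu_1..\nu_k}F_{\alpha\mu}.
\end{equation}
After $k$ integrations by parts this is $\int X^{\alpha\mu}F_{\alpha\mu}$, with $X$ given by (\ref{main}). This proves Result 1.

\section{Proof of the four-dimensional classification}

In an orthonormal frame the Weyl tensor is equivalent to two traceless symmetric $3\times3$ matrices $W^\pm$, equal to its electric part plus or minus $i$ times its magnetic part. The complexified Lorentz group rotates $W^+$ and $W^-$ by independent elements of $SO(3,\mathbb C)$.

Coordinates are chosen with $\xi=\partial_t$. On stationary Ricci-flat metrics, (\ref{crit}) then implies
\begin{equation}
\sqrt g\,U=\partial_i\omega^{[0i]}.\label{B0}
\end{equation}
At each order in $h_{\mu\nu}=g_{\mu\nu}-\eta_{\mu\nu}$, (\ref{crit}) is a polynomial identity. It may therefore be evaluated on complex fields that depend on commuting parameters with $\epsilon_j^2=0$.

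\subsection{Reduction to three cases}

The traceless Ricci tensor has one vector index for each rotation group. A term linear in it would require a vector of the first group built from $W^+$. For diagonal $W^+$ such a vector is invariant under rotations by $\pi$ about all three axes, so it vanishes. Diagonalizable matrices are dense, so there is no such term. The Taylor series of $L$ is thus
\begin{equation}
L=R+P_0(W^+,W^-)+R\,P_1(W^+,W^-)+Q ,
\end{equation}
with $Q$ at least quadratic in the Ricci tensor.

The quadratic part of $P_0$ is a combination of the Euler and Pontryagin densities and of terms in $Q$, and may be dropped. Let $n_0\ge3$ and $m\ge2$ be the lowest degrees in $P_0$ and $P_1$, taken to be infinite if the series vanishes. If (\ref{class}) fails, then $w=\min(2n_0,4m+2)$ is finite.

If $P_1\neq0$, set $g'_{\mu\nu}=(1+P_1)g_{\mu\nu}$. Up to a divergence,
\begin{equation}
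\sqrt g\,(1+P_1)R=\sqrt{g'}\,R'-\frac32\sqrt g\,\frac{\nabla_\mu P_1\nabla^\mu P_1}{1+P_1}.
\end{equation}
The Ricci tensors of $g$ and $g'$ differ by terms of weight at least $2m+2$. In terms of $g'$, and up to divergences, $Q$ therefore becomes the sum of a term of the same type, terms of weight at least $4m+4>w$, and a term $G^{\alpha\beta}Y_{\alpha\beta}$ in which $Y$ has lowest weight $y\ge2m+2$.

The last term is cancelled by the substitution $g'_{\alpha\beta}\to g'_{\alpha\beta}+Y_{\alpha\beta}$. Since $2y+2>w$, the only other effect through weight $w$ is the first variation of $Q$. This consists of Ricci terms, and gives a new $Y$ with larger $y$. After finitely many steps $L$ has the form (\ref{form}), with $U$ the weight $w$ part of $P_0-\frac32\nabla_\mu P_1\nabla^\mu P_1$.

There are three cases.

(a) $n_0=3$. Then $U=\kappa\,{\rm tr}(W^+)^3+\bar\kappa\,{\rm tr}(W^-)^3$ with $\kappa\ne0$.

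(b) $4\le n_0\le2m$. Then $U$ is a nonzero homogeneous polynomial of degree $n_0$ in $W^\pm$.

(c) $n_0>2m$. Then $U=-\frac32\nabla_\mu P\nabla^\mu P$, where $P\ne0$ is the degree $m$ part of $P_1$, plus possibly a term with $2m+1$ curvature factors.

By Result 2 it suffices to contradict (\ref{B0}) in each case.

\subsection{Case (a): cubic terms}

The complexified Gibbons-Hawking metrics \cite{GH}
\begin{equation}
ds^2=-V^{-1}(dt+A_idx^i)^2+V\,dx^idx^i,\qquad\nabla\times A=\pm i\nabla V,\label{GH}
\end{equation}
are Ricci flat and have $\sqrt g=V$. One of $W^\pm$ vanishes, according to the sign, and the other is twice the electric part.

The electric part follows from the Killing identity
\begin{equation}
R_{\alpha\mu\beta\nu}\xi^\mu\xi^\nu=-\tfrac12\nabla_\alpha\nabla_\beta(\xi^2)+\nabla_\alpha\xi^\mu\nabla_\beta\xi_\mu .
\end{equation}
Here $\xi^2=-1/V$, and the last term is a pure trace because $\nabla_\alpha\xi_\beta$ has definite duality. With subscripts on $V$ denoting partial derivatives, the nonzero matrix is
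\begin{equation}
W_{ij}=-V^{-2}\Big(V_{ij}-\frac{3V_iV_j-\delta_{ij}V_kV_k}{V}\Big).
\end{equation}

Take $V=1+\phi$ with $\phi=\sum_{j=1}^4\epsilon_je^{p_j\cdot x}$. The $p_j\in\mathbb C^3$ are null and pairwise nonparallel, with $\sum p_j=0$; explicit values are given in Appendix B.3. Each term $e^{p\cdot x}$ of $\phi$ is accompanied by
\begin{equation}
A=\pm i\,\frac{p\times d}{p\cdot d}\,e^{p\cdot x},\label{Awave}
\end{equation}
where $d$ is any vector with $p\cdot d\ne0$. The coefficient of $\epsilon_1\epsilon_2\epsilon_3\epsilon_4$ in $\omega^{[0i]}$ is a constant, so on the right side of (\ref{B0}) it vanishes.

The part of $\sqrt g\,{\rm tr}\,W^3$ that is quartic in $\phi$ is
\begin{equation}
5\,\phi\,\phi_{ij}\phi_{jk}\phi_{ki}+9\,\phi_i\phi_{ij}\phi_{jk}\phi_k-3\,\phi_k\phi_k\,\phi_{ij}\phi_{ij}.
\end{equation}
Let $s=p_1\cdot p_2$, $t=p_1\cdot p_3$ and $u=p_1\cdot p_4$, so that $s+t+u=0$ and $stu\neq0$. Summed over the 24 assignments of waves, the three monomials give $24stu$, $-12stu$ and $8(s^3+t^3+u^3)=24stu$. The total is
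\begin{equation}
(120-108-72)\,stu=-60\,stu\ne0,
\end{equation}
which contradicts (\ref{B0}).

\paragraph*{Comment:}
The topological terms must pass this test. The quartic part of $\sqrt g\,{\rm tr}\,W^2$ is $6\phi^2\phi_{ij}\phi_{ij}+24\phi\,\phi_i\phi_{ij}\phi_j+6(\phi_k\phi_k)^2$. It gives $(48-96+48)(s^2+t^2+u^2)=0$, as required.

\subsection{A test with $n$ stationary waves}

Parametrize the null directions of $\mathbb C^3$ by
\begin{equation}
\hat p(z)=\big(1-z^2,\;i(1+z^2),\;2z\big),\qquad\hat p(z)\cdot\hat p(z')=-2(z-z')^2 .
\end{equation}
The matrices $\hat p_i(z)\hat p_j(z)$ span the traceless symmetric matrices.

For a stationary linearized vacuum solution, the Bianchi identities make $W^\pm$ curl free. If the solution is proportional to $e^{p\cdot x}$ with $p\neq0$ null, both $W^\pm$ are therefore multiples of $p_ip_j$. Each chirality occurs separately, with continuous dependence on $p$, by (\ref{GH}) and (\ref{Awave}).

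Suppose every term of $U$ has at least $n\ge4$ Weyl factors. Take $n$ linear waves with amplitudes $\epsilon_j$ and momenta $p_j=c_j\hat p(z_j)$. Wave $j$ has a definite chirality, and its Weyl matrix is $\hat p(z_j)\hat p(z_j)e^{p_j\cdot x}$. Let ${\cal A}$ be the coefficient of $\epsilon_1\cdots\epsilon_n$ in $U$ at $x=0$. It is a polynomial in the $z_j$ and $c_j$. The claim is that (\ref{B0}) implies
\begin{equation}
{\cal A}=0\quad\text{whenever the $z_j$ are distinct and }\sum_jp_j=0 .\label{test}
\end{equation}

\underbar{Generic momenta:}
For a set $S$ of waves let $p_S=\sum_{j\in S}p_j$. At fixed distinct $z_j$, the condition $\sum p_j=0$ defines a linear space of $c_j$. On any four waves it has the solution
\begin{equation}
c_i=\prod_{j\ne i}\frac1{z_{ij}},\qquad z_{ij}=z_i-z_j,\label{four}
\end{equation}
where $i$ and $j$ run over those four and all other $c$'s vanish. Choosing two of the four inside $S$ and two outside gives $p_S^2\ne0$. At a generic point of the linear space, therefore, all $c_j\neq0$ and $p_S^2\ne0$ for $2\le|S|\le n-2$. It is enough to prove (\ref{test}) at such a point.

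The tangent planes to the null cone at two nonparallel momenta span $\mathbb C^3$. By the implicit function theorem the momenta can be deformed, remaining null, so that $\sum p_j=\tau q$ for small $\tau$. Choose $q$ with $q^2\ne0$ and $q\cdot p_j\ne0$ for all $j$. For small $\tau\ne0$, every set with $|S|\ge2$ then has $p_S^2\ne0$.

\underbar{The nonlinear solution:}
Complete the waves to a Ricci-flat metric by the multilinear expansion known as a perturbiner \cite{RS},
\begin{equation}
h=\sum_S\epsilon_S\,h_S\,e^{p_S\cdot x},\qquad\epsilon_S=\prod_{j\in S}\epsilon_j .
\end{equation}
The coefficient of $\epsilon_S$ in $G_{\mu\nu}=0$ equates the linearized Einstein tensor of $h_Se^{p_S\cdot x}$ to a source $t_Se^{p_S\cdot x}$ built from smaller sets. If the equations hold for those sets, the Bianchi identity gives $p_S^\mu t_{S\mu\nu}=0$. The trace-reversed field $\bar h_S=-2t_S/p_S^2$ is then transverse and solves the equation.

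The coefficient of $\epsilon_1\cdots\epsilon_n$ in (\ref{B0}) now reads
\begin{equation}
{\cal A}=\tau\,q_i\,\omega^{[0i]}\big|_{\epsilon_1\cdots\epsilon_n}.\label{B1}
\end{equation}
As $\tau\to0$, $h_S$ stays finite for $|S|\le n-2$. The field with $|S|=n$ could occur only in a term of $\omega$ linear in $h$. The fields with $|S|=n-1$ can occur only in quadratic terms. These two possibilities must be examined.

\underbar{Linear terms:}
Since $w\ge8$, a term of $\omega$ with one Weyl factor has $k\ge4$ derivatives on it. On a Ricci-flat metric, the $k$th derivative of the Weyl tensor equals its irreducible part of spin $(2+\frac k2,\frac k2)\oplus(\frac k2,2+\frac k2)$, up to terms at least quadratic in the curvature \cite{Penrose}. The tensors $A$ and $B$ in (\ref{K}) have rank at most four and contain no such spins. They may therefore be taken at least quadratic in the Weyl tensor, and $\omega$ has no term linear in $h$.

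\underbar{Quadratic terms:}
Because $\nabla\xi$ is of order $h$, the quadratic part of $\omega^{[0i]}$ comes from $A$. It is bilinear in the linearized Weyl tensor and has $w-1$ derivatives in all.

Let $S$ omit only wave $j$. Then $p_S^2=-2\tau\,q\cdot p_j+O(\tau^2)$, so $\tau h_S$ has a finite limit. The limit has null momentum $-p_j$ and its trace reverse is transverse. It is thus a linearized vacuum solution, and its Weyl matrices are multiples of $p_jp_j$, like those of wave $j$.

The limiting contribution to $\tau\omega^{[0i]}$ is consequently a combination of rotation-covariant vectors that are polynomials of degree $w-1>1$ in the single vector $p_j$. Any such vector contains a factor $p_j^2=0$. The right side of (\ref{B1}) therefore tends to zero, which proves (\ref{test}).

\paragraph*{Comment:}
For $n=4$, ${\cal A}$ is the four-graviton contact amplitude of $U$. Four generic null four-momenta with zero sum span a nondegenerate hyperplane, which a complex Lorentz transformation carries to $p^0=0$. Hence (\ref{test}) forces the whole amplitude to vanish, as stated in Sec.~IV.C.

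\subsection{Case (b): polynomials of degree at least four}

Take $n=n_0$. Since $U$ has no derivatives, ${\cal A}$ is independent of the $c_j$. It is the symmetric multilinear form of $U$ evaluated on the matrices $\hat p(z_j)\hat p(z_j)$. By (\ref{test}) it vanishes for all distinct $z_j$ and all chiralities, and by continuity for all $z_j$. These matrices span the space of Weyl tensors. Hence $U=0$, a contradiction.

\subsection{Case (c): terms linear in the Ricci scalar}

Take $n=2m$. Let $P_S$ be the multilinear form of $P$ evaluated on the waves in $S$, and let $S'$ be the complement of $S$. Equation (\ref{test}) becomes
\begin{equation}
\sum_{|S|=m}p_S^2\,P_S\,P_{S'}=0 .
\end{equation}
Choose the solution (\ref{four}) on waves 1 to 4. Only sets containing exactly two of these waves contribute. The equation is multilinear in the Weyl matrices of the other $2m-4$ waves, so all of them may be replaced by one arbitrary Weyl tensor $W=(W^+,W^-)$.

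Let $H$ be the Hessian of $P$ at $W$, and $H_{ij}$ its value on waves $i$ and $j$. From (\ref{four}),
\begin{equation}
p_1\cdot p_2\,:\,p_1\cdot p_3\,:\,p_1\cdot p_4=z_{12}z_{34}\,:\,-z_{13}z_{24}\,:\,z_{14}z_{23}.
\end{equation}
Therefore
\begin{equation}
z_{12}z_{34}H_{12}H_{34}-z_{13}z_{24}H_{13}H_{24}+z_{14}z_{23}H_{14}H_{23}=0 ,
\end{equation}
and by continuity this holds for all $z_j$.

Denote by $z^\pm$ the matrix $\hat p(z)\hat p(z)$ with chirality $\pm$. Take waves 1 and 2 to be $z^+$ and $z^-$ with the same $z$. Then $H_{13}H_{24}=H_{14}H_{23}$ for all waves 3 and 4. The linear forms $H(z^+,\cdot)$ and $H(z^-,\cdot)$ are thus linearly dependent.

This holds at every $W$, and $P$ is invariant under rotations of $W^-$ alone. It follows that
\begin{equation}
H(z^+,\cdot)\ \text{and}\ H(z'^-,\cdot)\ \text{are linearly dependent for all $z$ and $z'$}.\label{dep}
\end{equation}

Since $P$ is real and nonconstant, it depends on both $W^+$ and $W^-$. Choose $W$ so that both gradients $Y^\pm=\partial P/\partial W^\pm$ are nonzero. For an antisymmetric matrix $r$, rotation invariance shows that the variation $\delta W^\pm=[r,W^\pm]$ produces $\delta Y^\pm=[r,Y^\pm]$.

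The map $r\mapsto[r,Y^\pm]$ has rank at least two. Otherwise a two-dimensional subalgebra of $so(3,\mathbb C)$ would annihilate $Y^\pm$. That would make $Y^\pm$ a highest-weight vector of weight zero, which the spin two representation does not contain.

The forms $H(z^+,\cdot)$ therefore span at least two dimensions, and some $H(z'^-,\cdot)$ is nonzero. This contradicts (\ref{dep}) and completes the proof of Result 3.

\end{document}
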